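\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\I}{\mathcal I}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\HH}{\mathbb H^2}

\title{The universal surface bundle has no sections over\\ amenable covers of the Torelli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $g\ge3$, we prove that the Birman exact sequence does not split over any co-amenable subgroup of the Torelli group $\I_g$. Equivalently, the universal surface bundle has no section over any amenable cover of the Torelli space, regular or not. This applies to every term of the Johnson filtration, the lower central series and the derived series of $\I_g$, and to their finite index subgroups. The range of genera is optimal. The result extends theorems of Chen and Chen--Salter, which treat $\I_g$ and its finite index subgroups for $g\ge4$.
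\end{abstract}

\section{Introduction}

A bundle without sections may acquire one over a cover of its base, and it is natural to ask how large such a cover has to be. We show that for the universal surface bundle over the Torelli space of genus at least three, the cover has to be nonamenable.

Let $S_g$ be a closed oriented surface of genus $g\ge2$. Write $\Mod_g$ for its mapping class group and $\Mod_{g,1}$ for the mapping class group with one marked point. They are related by the \emph{Birman exact sequence}
\begin{equation}\label{birman}
1\to\pi_1(S_g)\to\Mod_{g,1}\to\Mod_g\to1 .
\end{equation}
The sequence \emph{splits over} $\Gamma<\Mod_g$ if the inclusion of $\Gamma$ lifts to a homomorphism $\Gamma\to\Mod_{g,1}$. The \emph{Torelli group} $\I_g$ is the kernel of the action of $\Mod_g$ on $H_1(S_g;\mathbb Z)$.

A \emph{mean} on a set is a finitely additive probability measure defined on all its subsets. A subgroup $\Gamma<G$ is \emph{co-amenable} if $G/\Gamma$ has a $G$-invariant mean. Finite index subgroups and normal subgroups with amenable quotient are co-amenable, and co-amenability is transitive; see \cite{MP}. Our main result is as follows.

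\begin{thm}[\bf Nonsplitting over co-amenable subgroups]\label{main}
For $g\ge3$, the Birman exact sequence does not split over any co-amenable subgroup of $\I_g$.
\end{thm}

\begin{remark}
The bound on $g$ is optimal, since $\I_2$ is free \cite{Me2} and so \eqref{birman} splits over it. Co-amenability cannot be replaced by normality, since $\Mod_g$ has nontrivial free normal subgroups \cite{DGO}, and these meet $\I_g$ nontrivially.
\end{remark}

\begin{cor}[\bf The standard filtrations]\label{filtrations}
Let $g\ge3$, and let $N$ be a term of the Johnson filtration, the lower central series or the derived series of $\I_g$. Then \eqref{birman} does not split over any finite index subgroup of $N$.
\end{cor}

Let $\mathcal{BI}_g=K(\I_g,1)$ be the Torelli space and let $\mathcal{UI}_g\to\mathcal{BI}_g$ be the universal $S_g$-bundle over it. A connected cover of $\mathcal{BI}_g$ is \emph{amenable} if its fundamental group is co-amenable in $\I_g$. A \emph{multisection} is a continuous choice of $n\ge1$ distinct points on each fiber.

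\begin{cor}[\bf Covers of the Torelli space]\label{covers}
Let $g\ge3$.\\
(1) The universal bundle has no section or multisection over any amenable cover of $\mathcal{BI}_g$.\\
(2) The covers with a section are uniformly nonamenable. That is, for each finite generating set $\Sigma$ of $\I_g$ there is $\epsilon>0$ such that, whenever \eqref{birman} splits over $\Gamma<\I_g$, every finite set $A\subset\I_g/\Gamma$ satisfies $\max_{s\in\Sigma}|sA\triangle A|\ge\epsilon|A|$.
\end{cor}

All of these follow from one statement, in which $\I_g$ may be replaced by a smaller group. For $k\ge1$, let $\I_g(k)$ be generated by the $k$th powers of all separating Dehn twists and all genus one bounding pair maps. It is normal in $\Mod_g$, and $\I_g(1)=\I_g$ for $g\ge3$ by \cite{J}.

\begin{thm}[\bf No invariant mean]\label{general}
Let $g\ge3$ and $k\ge1$. Suppose that $\Mod_g$ acts on a set $X$ and that \eqref{birman} splits over the stabilizer of each point. Then $X$ has no $\I_g(k)$-invariant mean. In particular, \eqref{birman} does not split over any co-amenable subgroup of $\I_g(k)$.
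\end{thm}

\medskip\noindent{\large\bf Earlier work}\medskip

Nonsplitting over the Torelli group was announced by Mess \cite{Me1}. Chen \cite{Ch} found an error in his argument, proved nonsplitting over $\I_g$ for $g\ge4$, and left the case $g=3$ open. Chen and Salter \cite{CS} extended her theorem to finite index subgroups of $\I_g$, again for $g\ge4$. Building on work of Hain \cite{Ha}, Luo and Watanabe \cite{LW} proved for $g\ge3$ that there is no splitting, even profinitely, over a finite index subgroup of $\Mod_g$ containing the Johnson kernel. They also excluded splittings over $\I_g$ that are symplectically equivariant on rational abelianizations.

The arguments of \cite{Ch,CS} start from the lifts of powers of bounding pair maps and separating twists. The deep terms in Corollary \ref{filtrations} contain no such powers. In our proof these mapping classes are not required to lie in $\Gamma$; they only have to preserve a mean.

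\medskip\noindent{\large\bf Strategy of the proof of Theorem \ref{general}}\medskip

We keep the idea of \cite{Ch} that a splitting tells us where the marked point lies relative to a bounding pair. As in Kent--Leininger--Schleimer \cite{KLS}, we record this position in the tree dual to the bounding pair. The first half of the proof shows that positions for different bounding pairs are almost surely a bounded distance apart. Distinct bounding pair maps do not commute in genus three, so we compare them through triangles of intersecting bounding pairs. This replaces the mean by a measure on a compact space.

In the second half we attach to each nonseparating curve a real number, the speed at which its Dehn twist drags the marked point along it. Of two disjoint curves, at least one has integer speed. An $L^2$ argument shows that the two speeds in a genus one bounding pair differ by $\pm1/(g-1)$ modulo $\mathbb Z$. These facts are incompatible for $g\ge3$.

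\section{The proof of Theorem \ref{general}}

Fix $g\ge3$ and $k\ge1$, and write $S=S_g$, $\pi=\pi_1(S)$ and $G=\I_g(k)$. The letter $K$ denotes constants that may change from line to line.

\subsection{Background}

Fix a hyperbolic metric on $S$. Curves are simple closed geodesics, and two geodesics \emph{cross} if they meet transversally. We view $\pi$ as the deck group of $\HH\to S$. We view $\Mod_{g,1}$ as the group of homeomorphisms of $\partial\HH$ induced by lifts of orientation-preserving homeomorphisms of $S$. A preimage of $f\in\Mod_g$ is called a \emph{lift} of $f$.

Let $m$ be a multicurve. An \emph{$m$-line} is a component of its preimage in $\HH$, and an \emph{$m$-region} is the closure of a complementary component of that preimage. These are the edges and vertices of the dual tree $\T_m$, and we call both \emph{$m$-cells}. A line \emph{separates} two cells if they lie in different components of its complement. A cell is the convex hull of its ideal points, so a lift of $f$ takes $m$-cells to $f(m)$-cells, preserving inclusion and separation. Two disjoint cells are joined by a unique shortest segment, which is orthogonal to a boundary line of each.

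For a curve $a$ and an $a$-region $U$, let $\tau_U$ be the lift of the Dehn twist $T_a$ that fixes the ideal points of $U$. It preserves each half-plane complementary to $U$. If $e$ is disjoint from $a$, it fixes each vertex of $\T_e$ whose region meets $U$. If $U$ and $U'$ are adjacent along $\ell$, then $\tau_U\tau_{U'}^{-1}$ generates the stabilizer of $\ell$ in $\pi$. For disjoint curves $a,d$, the lifts of $T_a,T_d$ \emph{based at} an $(a\cup d)$-region are those given by the $a$-region and the $d$-region containing it. They commute.

We use two elementary geometric facts.
\begin{itemize}
\item[(G1)] A convex set at distance at least $\epsilon$ from a geodesic has nearest point projection of diameter bounded in terms of $\epsilon$. By the collar lemma there is $\epsilon=\epsilon(e)$ such that an $e$-line is more than $2\epsilon$ away from every other line of a multicurve that does not cross $e$.
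\item[(G2)] Segments whose lengths tend to infinity subconverge, after translation by $\pi$, to a complete geodesic. If each stays within a fixed distance of an $m$-cell, then the limit crosses no $m$-line. If $d$ crosses $e$ and $\delta$ is fixed, then every sufficiently long segment within $\delta$ of an $e$-line crosses a $d$-line.
\end{itemize}
Write $t(\ell;C,C')$ for the distance between the projections of $C$ and $C'$ to a line $\ell$.

\begin{lem}\label{twist}
Let $C,C'$ be cells of two multicurves, neither of which crosses the curve $e$. Suppose that an $e$-line $\ell$ separates them. Then every lift $\tau$ of $T_e^n$ satisfies
\[
t(\ell;C,C')+t(\tau\ell;\tau C,\tau C')\ge |n|\operatorname{length}(e)-K,
\]
where $K$ depends only on $e$.
\end{lem}
\begin{proof}
Let $U,U'$ be the $e$-regions adjacent to $\ell$, on the sides of $C,C'$ respectively. After composing with an element of $\pi$, we have $\tau=\tau_U^n$. An ideal point of $C$ is either fixed by $\tau$ or stays in the boundary of one half-plane complementary to $U$. By (G1), the projections of $C$ and $\tau C$ lie in an interval of bounded length. The same holds for $C'$ and $\tau_{U'}^nC'$. Finally, $\tau_U^n$ and $\tau_{U'}^n$ differ by a translation of length $|n|\operatorname{length}(e)$ along $\ell$.
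\end{proof}

We also quote the following results.
\begin{itemize}
\item[(M1)] If $d_1,d_2$ fill a subsurface $W$ and $i(d_1,d_2)\ge3$, then $\langle T_{d_1}^k,T_{d_2}^k\rangle$ is free of rank two, and each of its noncyclic subgroups contains an element that is pseudo-Anosov on $W$. This follows from Thurston's construction \cite[Section 14.1]{FM}.
\item[(M2)] A pseudo-Anosov class of $W$ fixes no nontrivial nonperipheral conjugacy class in $\pi_1(W)$ \cite{FLP}.
\item[(M3)] A subgroup of $\Mod_g$ with no finite orbit of curves contains a pseudo-Anosov class \cite{Iv}, and so has unbounded orbits in the curve graph \cite{MM}.
\item[(M4)] For $g\ge3$, every sphere in the curve graph is connected \cite[Theorem 1.1]{Wr}. Hence so is the complement of every ball.
\end{itemize}

\subsection{The graph of dual bounding pairs}

A \emph{piece} is a two-holed torus $R\subset S$ with geodesic boundary and connected complement. Its \emph{sides} are $R$ and the closure of $S-R$. If $\partial R=a\cup a'$, put $f_R=T_aT_{a'}^{-1}$. Each side is filled by two curves that are separating in $S$, so by (M1) it supports a free subgroup of $G$ containing pseudo-Anosov classes of that side. In particular, $a$ and $a'$ are the only curves with finite orbit under the stabilizer of $R$ in $\I_g$.

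Here is a model of $S$. Remove small disks about $(0,0)$ and $(\frac12,\frac12)$ from $\mathbb R^2/\mathbb Z^2$, obtaining a two-holed torus $V$ with boundary curves $c$ and $c'$. Glue a surface of genus $1$ to $c$ and a surface of genus $g-2$ to $c'$. The circles $y=\pm\frac14$ bound a piece containing $c$, and so do the circles $x=\pm\frac14$. Two pieces are \emph{dual} if a homeomorphism takes them to this pair. Their boundaries then fill a copy of $V$. One checks in the model that if $R'$ is dual to $R$, then its boundary curves can be labeled $b,b'$ so that
\begin{equation}\label{push}
f_R(b')\text{ is isotopic to }b\text{ in }V .
\end{equation}
Let $\D$ be the graph whose vertices are the pieces and whose edges are the dual pairs. We say that a piece crosses a curve if its boundary does.

\begin{lem}\label{connected}
For every curve $d$, any two vertices of $\D$ are joined by a path whose interior vertices all cross $d$.
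\end{lem}
\begin{proof}
\textbf{Step 1: $\D$ is connected.} We use Putman's method \cite{Pu}. The Humphries generators of $\Mod_g$ are the twists about a chain $c_1,\dots,c_{2g}$ and about one boundary curve of a neighborhood $R$ of $c_1\cup c_2\cup c_3$ \cite[Section 4.4]{FM}. Only $c_4$ crosses $\partial R$, and $c_4$ is a boundary curve of a piece $R'$ dual to $R$. So the stabilizers of $R$ and $R'$ generate $\Mod_g$, which acts transitively on vertices.

\textbf{Step 2: every vertex $R$ has a neighbor that crosses $d$.} Let $R'$ be any neighbor. If $d\subset\partial R$, take $R'$. If $d$ crosses $\partial R$, apply a large power of $f_R$ to $R'$. If $d$ lies inside a side of $R$, apply a large power of a pseudo-Anosov class of that side.

\textbf{Step 3: if $R$ crosses $d$, then paths from $R$ through vertices crossing $d$ reach arbitrarily far from $d$ in the curve graph.} Let $a\subset\partial R$ cross $d$. Choose a neighbor $R_1$ of $R$ and a curve $b\subset\partial R_1$, and put $R_2=T_b(R)$. Then $R_2$ is dual to $R_1$, and the boundary curves of both have algebraic intersection $\pm1$ with $a$. Let $L$ be generated by the stabilizers of $R_1$ and $R_2$ in $\I_g$. The $L$-orbit of the edge $R_1R_2$ is connected, all its vertices cross $a$, and it is unbounded in the curve graph by (M3). So there is a path from $R$, ending as far from $a$ as we like, whose other vertices all cross $a$. Apply $T_a^n$. This fixes $R$ and preserves distances from $a$, and for large $n$ all vertices of the new path cross $d$.

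\textbf{Step 4: joining distant vertices.} For one curve $w$ in each $\Mod_g$-orbit, choose a finite connected subgraph of $\D$ that meets its image under each of finitely many generators of $\operatorname{Stab}(w)$. Let $\D_w$ be the union of its $\operatorname{Stab}(w)$-translates, and put $\D_{fw}=f\D_w$. Each $\D_w$ is connected and lies uniformly close to $w$ in the curve graph. By enlarging the finite subgraphs, we can arrange that $R\in\D_w$ when $w\subset\partial R$, and that $\D_w$ meets $\D_{w'}$ when $w,w'$ are disjoint; there are only finitely many orbits of such pairs. Thus every path in the curve graph is followed at uniformly bounded distance by a path in $\D$. By (M4), any two vertices far enough from $d$ are joined through vertices that cross $d$. Together with Steps 2 and 3, this proves the lemma.
\end{proof}

For dual pieces $R_i,R_j$, write $m_i=\partial R_i$ and let $V_{ij}$ be the two-holed torus with geodesic boundary filled by $m_i\cup m_j$.

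\begin{lem}\label{triangle}
Let $R_1,R_2$ be dual and let $e\in\{c,c'\}$ be a boundary curve of $V=V_{12}$. For $i=1,2$ let $P_i(e)\subset V$ be the pair of pants bounded by $e$ and $m_i$. There is a piece $R_3$, dual to $R_1$ and $R_2$, with the following properties.
\begin{enumerate}
\item Each $\partial V_{ij}$ consists of $e$ and a curve $e_{ij}$. If $\{i,j,l\}=\{1,2,3\}$, then $e_{ij}$ crosses $e_{il}$, $e_{jl}$ and $m_l$.
\item For $i=1,2$, every complete geodesic in $V\cap V_{i3}$ lies in $P_i(e)$. No ray that leaves $P_i(e)$ orthogonally along $m_i$ stays in $V\cap V_{i3}$.
\item The only complete geodesics in $V$ that do not cross $m_3$ are $e$ and a curve $s_e$. The curve $s_e$ crosses $m_1$ and $m_2$, and $s_c\ne s_{c'}$.
\end{enumerate}
\end{lem}
\begin{proof}
In the model, collapse the surface glued along $e$ to a point $q$. Then $m_1$ and $m_2$ bound neighborhoods of the horizontal and vertical loops $\alpha_1,\alpha_2$ through $q$. Take the line through $q$ of slope $1$ if $e=c$, and of slope $-1$ if $e=c'$. It runs into the other hole. Complete it to a loop $\alpha_3$ by a nonseparating arc in the surface glued there. Let $m_3$ bound a neighborhood of $\alpha_3$, and let $R_3$ be the side containing $q$ if $e=c$ and the other side if $e=c'$. Any two of the three loops cross once, so the three pieces are pairwise dual. The surface $V_{ij}$ is a neighborhood of $\alpha_i\cup\alpha_j$ with a disk about $q$ removed.

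In this picture $e_{12}$ meets each of $e_{13}$, $e_{23}$, $m_3$ in four points and forms no bigon with it. So each of these three pairs is isotopic to its geodesic representative. A neighborhood of $\alpha_1\cup\alpha_2\cup\alpha_3$ is essential and has a rotation permuting the loops cyclically. This gives (1).

The surface $V\cap V_{i3}$ consists of $P_i(e)$ and two strips along $\alpha_3$, and it deformation retracts to $P_i(e)$. It is compact and locally convex, with convex core $P_i(e)$. This gives (2). Finally, $m_3$ cuts $V$ into two annuli, whose cores are $e$ and a curve of the chosen slope. This gives (3).
\end{proof}

\subsection{Lifts of bounding pairs}

From now on, suppose that $X$ is a counterexample to Theorem \ref{general}. Write $X=\bigsqcup\Mod_g/\Gamma_i$, choose splittings $\sigma_i$ over $\Gamma_i$, and put $Y=\bigsqcup\Mod_{g,1}/\sigma_i(\Gamma_i)$. Then $\pi$ acts freely on $Y$ with quotient $X$. The stabilizer $\Lambda_y$ of $y\in Y$ maps isomorphically onto the stabilizer of its image in $X$.

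A subset of $X$, or its preimage in $Y$, is \emph{null} if every $G$-invariant mean vanishes on it. Finite unions of null sets are null, and $X$ is not null. Since $G$ is normal, $\Mod_g$ takes null sets to null sets. In this subsection, ``almost every'' means outside a null set.

Fix a piece $R$. Let $A_y,B_y<\Lambda_y$ consist of the elements whose images in $\Mod_g$ are supported on $R$ and on the other side, respectively. These two groups commute. Call $y$ \emph{$R$-good} if each of them contains an element that is pseudo-Anosov on its side.

\begin{lem}\label{position}
Almost every $y$ is $R$-good. For such $y$, the fixed set of $A_yB_y$ in $\T_{\partial R}$ is a single vertex or a single closed edge.
\end{lem}
\begin{proof}
Let $F<G$ be a free group as in (M1), supported on one side. The points of $X$ with cyclic or trivial $F$-stabilizer form an $F$-invariant set. It is null, because a nonamenable group preserves no mean on a set with amenable stabilizers. The first assertion now follows from (M1).

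Suppose that $\phi\in A_yB_y$ is pseudo-Anosov on a side $W$. Then
\begin{equation}\label{twoedges}
\phi\text{ does not fix two edges at a vertex lying over }W .
\end{equation}
Otherwise $\phi$ would commute with the stabilizers in $\pi$ of both edges. These generate a nonabelian subgroup of $\pi_1(W)$, contradicting (M2).

Let $\phi\in A_y$ be pseudo-Anosov on $R$. If some $\psi\in B_y$ had an axis in the tree, then some $\phi^i\psi^j$ with $i\ne0$ would fix the axis pointwise, contradicting \eqref{twoedges}. So each element of $B_y$ has a fixed point, and by symmetry so does each element of $A_y$. The fixed set of $\phi$ has diameter at most $2$ by \eqref{twoedges}, so $B_y$ fixes its center. Likewise $A_y$ fixes a point. Since the two groups commute, they have a common fixed point. By \eqref{twoedges}, their common fixed tree has no vertex of valence two or more.
\end{proof}

For $R$-good $y$, let $C_R(y)$ be the cell given by Lemma \ref{position}. Then
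\begin{equation}\label{equiv}
C_{fR}(\phi y)=\phi\, C_R(y)\qquad\text{for every lift $\phi$ of every $f\in\Mod_g$.}
\end{equation}
For other $y$, choose the cell $C_R(y)$ in any $\pi$-equivariant way. We will show that the distance between $C_R(y)$ and $C_{R'}(y)$ is bounded almost everywhere.

Take $R_1,R_2,R_3$ as in Lemma \ref{triangle} and put $C_i=C_{R_i}(y)$. Let $J_{ij}$ be the shortest segment from $C_i$ to $C_j$, or a common point if they meet. Let $J_{33}\subset C_3$ join the endpoints of $J_{13}$ and $J_{23}$. Geodesic hexagons in $\HH$ are $\delta$-thin for a universal $\delta$. Hence $J=J_{12}$, apart from a segment of length $\delta$ at each end, is covered by the three intervals
\begin{equation}\label{cover}
J^i=\{x\in J: d(x,J_{i3})\le\delta\},\qquad i=1,2,3 .
\end{equation}

\begin{lem}\label{nosep}
Let $R_1,R_2$ be dual. For almost every $y$, no $\partial V_{12}$-line separates $C_1$ from $C_2$.
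\end{lem}
\begin{proof}
Either boundary curve can play the role of $e_{12}$ in Lemma \ref{triangle}, so it suffices to treat $e_{12}$-lines. Let $N_{ij}$ be the number of $e_{ij}$-lines separating $C_i$ from $C_j$. These are exactly the $e_{ij}$-lines crossed by $J_{ij}$. Let $w_{ij}$ be the sum of $t(\ell;C_i,C_j)$ over these lines. We claim that
\begin{equation}\label{wbound}
w_{ij}\le K\max(N_{12},N_{13},N_{23}),
\end{equation}
with $K$ independent of $y$.

By symmetry take $ij=12$, and assume $N_{12}\ge1$. For a separating line $\ell$, let $J_\ell$ be the part of $J$ within $\epsilon(e_{12})$ of $\ell$. These intervals are disjoint, and $t(\ell;C_1,C_2)\le|J_\ell|+K$ by (G1). By (G2) and Lemma \ref{triangle}(1), there is $L$ with the following property. If an interval in $J_\ell\cap J^i$ has length $L$, then the interior of its projection to $J_{i3}$ crosses an $e_{i3}$-line when $i=1,2$, and an $m_3$-line when $i=3$. The last case cannot occur, as $J_{33}\subset C_3$. Intervals with disjoint interiors have projections with disjoint interiors. Therefore
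\[
\sum_\ell|J_\ell|\le 2\delta+L(N_{13}+N_{23}+3N_{12}),
\]
which proves \eqref{wbound}.

Let $E_{ij}\subset X$ be the image of the set of $y$ that are $R_i$-good and $R_j$-good and satisfy $N_{ij}\ge1$ and $w_{ij}\le KN_{ij}$. The twist $T=T_{e_{ij}}$ fixes $R_i$ and $R_j$. For such $y$ and a lift $\tau$ of $T^n$, equation \eqref{equiv} and Lemma \ref{twist} give $N_{ij}(\tau y)=N_{ij}(y)$ and
\[
w_{ij}(y)+w_{ij}(\tau y)\ge N_{ij}(y)\bigl(|n|\operatorname{length}(e_{ij})-K'\bigr).
\]
So $E_{ij}\cap T^nE_{ij}=\emptyset$ for all large $|n|$. As $T^k\in G$, the set $E_{ij}$ has infinitely many disjoint $G$-translates and is null. By \eqref{wbound}, a point that is good for all three pieces and has $\max N_{ij}\ge1$ lies over one of the three sets $E_{ij}$.
\end{proof}

\begin{lem}\label{dualbound}
If $R_1,R_2$ are dual, there is $K$ such that $d(C_1,C_2)\le K$ for almost every $y$.
\end{lem}
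\begin{proof}
Apply Lemma \ref{triangle} with $e=c$ and with $e=c'$. We get two families of intervals \eqref{cover}, denoted $J^i(c)$ and $J^i(c')$. By Lemma \ref{nosep} we may restrict to those $y$ for which, in both triangles, every nondegenerate $J_{ij}$ projects into $V_{ij}$. Suppose that $|J|\to\infty$ along a sequence of such $y$. We pass to subsequences freely.

Let $i\in\{1,2\}$. The segment $J$ leaves $C_i$ orthogonally along an $m_i$-line $\ell$. The two halves of $V_{12}$ cut along $m_i$ are $P_i(c)$ and $P_i(c')$, so $J$ points away from $P_i(e)$ for one choice of $e$. For this $e$, the length of $J^i(e)$ is bounded. Indeed, otherwise $J_{i3}$ also leaves $C_i$ orthogonally along $\ell$, and after translation $J$ and $J_{i3}$ converge to the same ray. That ray contradicts Lemma \ref{triangle}(2).

It follows that $|J^i(c)\cap J^j(c')|\to\infty$ for some $(i,j)$ other than $(1,1)$ and $(2,2)$. In the limit we obtain a complete geodesic $\lambda$ in $V_{12}$. By Lemma \ref{triangle}, $\lambda\subset P_i(c)$ if $i\le2$, and $\lambda\in\{c,s_c\}$ if $i=3$. Likewise $\lambda\subset P_j(c')$ if $j\le2$, and $\lambda\in\{c',s_{c'}\}$ if $j=3$.

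Neither $c$ nor $s_c$ lies in $P_1(c')$ or $P_2(c')$, or equals $c'$ or $s_{c'}$. So $i\ne3$, and by symmetry $j\ne3$. Then $\lambda$ crosses neither $m_1$ nor $m_2$, so it is $c$ or $c'$. This is impossible, as $c\not\subset P_j(c')$ and $c'\not\subset P_i(c)$.
\end{proof}

\begin{prop}\label{bound}
For any two pieces $R,R'$ there is $K$ such that $d(C_R(y),C_{R'}(y))\le K$ for almost every $y$.
\end{prop}
\begin{proof}
Suppose not, and enumerate the edges of $\D$. Choose $y_n$ for which this distance exceeds $n$ and the bounds of Lemma \ref{dualbound} hold for the first $n$ edges. Let $\lambda_n$ be the oriented geodesic extending the shortest segment from $C_R(y_n)$ to $C_{R'}(y_n)$. For each piece $W$, the projection of $C_W(y_n)$ to $\lambda_n$ is an interval $I_n(W)$.

There are countably many pieces. So we can choose an origin of $\lambda_n$ on the shortest segment whose distance from the endpoints of $I_n(W)$ tends to infinity for each $W$. After passing to a subsequence, each $I_n(W)$ tends to $-\infty$, tends to $+\infty$, or exhausts the line. Call $W$ \emph{left}, \emph{right} or \emph{central} accordingly. Then $R$ is left and $R'$ is right. No left vertex is adjacent to a right one, since projection does not increase distances.

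After translating by $\pi$ and passing to a further subsequence, the pointed geodesics $\lambda_n$ converge to a geodesic $\lambda$. If $\lambda$ crosses a $\partial W$-line, then $W$ is not central, because $C_W(y_n)$ lies on one side of that line. So the boundaries of the central pieces do not fill $S$, and some curve $d$ crosses none of them. Lemma \ref{connected} gives a path from $R$ to $R'$ without central vertices. This is a contradiction.
\end{proof}

\subsection{A compact space of positions}

Let $Z$ be the space of families $z=(z_R)$, indexed by the pieces, in which $z_R$ is a $\partial R$-cell. Give it the product of the discrete topologies. A lift $\phi$ of $f$ acts by $(\phi z)_{fR}=\phi z_R$.

\begin{prop}\label{compact}
There is a closed $\Mod_{g,1}$-invariant subset $\cZ\subset Z$ such that:
\begin{enumerate}
\item $\pi$ acts freely on $\cZ$, with a compact open fundamental domain $D$;
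\item $\cZ/\pi$ has a $G$-invariant Borel probability measure;
\item if $z\in\cZ$ and $a$ is a boundary curve of both $R$ and $R'$, then no $a$-line separates $z_R$ from $z_{R'}$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Omega(R,R')$ be the union of those $\pi$-orbits of pairs of cells that contain $(C_R(y),C_{R'}(y))$ for a non-null set of $y$. Pairs at distance at most $K$ form finitely many orbits. So by Proposition \ref{bound}, $\Omega(R,R')$ is a finite union of orbits, and it contains $(C_R(y),C_{R'}(y))$ for almost every $y$. By \eqref{equiv} and the invariance of null sets, $\phi\,\Omega(R,R')=\Omega(fR,fR')$. Define
\[
\cZ=\{z\in Z:(z_R,z_{R'})\in\Omega(R,R')\text{ for all }R,R'\}.
\]
If (3) failed, then Lemma \ref{twist}, applied to powers of $T_a$, would give pairs in $\Omega(R,R')$ at arbitrarily large distance.

Choose pieces $R_0,R_0'$ whose boundaries fill $S$. Then $\pi$ acts freely on the pairs $(z_{R_0},z_{R_0'})$. Choose orbit representatives, and call $z$ \emph{normalized} if its pair is one of them. The normalized points of $\cZ$ form an open and closed fundamental domain $D$. Fix a piece $R$, and consider normalized $z$ that satisfy the three conditions involving $R_0,R_0',R$. There are finitely many possibilities for $(z_{R_0},z_{R_0'})$. The three cells are convex and pairwise close, so they come within a bounded distance of a common point. By (G2) and the filling property, this point lies in a bounded set. Hence there are finitely many possibilities for $z_R$. This proves (1).

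The map $y\mapsto(C_R(y))$ induces a map from $X$ to the normalized families. By the last paragraph, any finite set of coordinates takes finitely many values outside a null set. So a $G$-invariant mean on $X$ gives consistent probability distributions on the finite sets of coordinates. These define a Borel probability measure on $D\cong\cZ/\pi$. It is $G$-invariant, because each normalized coordinate of $\phi z$ depends on finitely many coordinates of $z$, and \eqref{equiv} holds for those almost everywhere.
\end{proof}

Fix $o\in\HH$ lying over no curve. For $z\in\gamma D$ with $\gamma\in\pi$, put
\[
p(z)=\gamma o\in\HH,\qquad v(z)=[\gamma]\in H_1(S;\mathbb Z).
\]
Let $p_e(z)$ be the vertex of $\T_e$ whose region contains $p(z)$. The following hold for all $z\in\cZ$.
\begin{itemize}
\item[(P1)] $d(p(z),z_R)$ is bounded in terms of $R$.
\item[(P2)] For $\phi\in\Mod_{g,1}$, the function $v(\phi z)-\phi_*v(z)$ is $\pi$-invariant and continuous, hence bounded.
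\item[(P3)] If $e$ is nonseparating and $\phi$ lifts a class $f$ that fixes $e$, then the distance in $\T_e$ between $p_e(\phi z)$ and $\phi\, p_e(z)$ is bounded in terms of $e$ alone.
\end{itemize}
The first two follow from the compactness of $D$. For (P3), fix $R$ with $e\subset\partial R$. By (P1), the vertices $\phi\,p_e(z)$ and $p_e(\phi z)$ are boundedly close to $e$-regions containing $(\phi z)_{fR}$ and $(\phi z)_R$ respectively. These regions are at distance at most $2$ in $\T_e$ by Proposition \ref{compact}(3).

\subsection{The drift of a Dehn twist}

The next lemma says that twists about disjoint curves cannot both move the point $p(z)$.

\begin{lem}\label{idle}
Let $a,d$ be disjoint nonseparating curves and let $z\in\cZ$. There is an $(a\cup d)$-region such that, after possibly exchanging $a$ and $d$, the lifts $\tau_a,\tau_d$ based at it satisfy
\[
\sup_{n,j\in\mathbb Z}d\bigl(p(\tau_a^n\tau_d^jz),\,p(\tau_d^jz)\bigr)<\infty .
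\]
\end{lem}
\begin{proof}
Choose pieces $R,R'$ that cross neither curve, with $a\subset\partial R$ and $d\subset\partial R'$. Choose an $a$-region $U\supset z_R$ and a $d$-region $U'\supset z_{R'}$. They determine two subtrees of $\T_{a\cup d}$. If these share a vertex, let $Q$ be such a vertex. Otherwise the path between them begins with an $a$-line and ends with a $d$-line, and we let $Q$ be an interior vertex of this path. Take the lifts based at $Q$, and put $x_{nj}=p(\tau_a^n\tau_d^jz)$.

By (P1), $x_{nj}$ is uniformly close to both $\tau_a^n\tau_d^jz_R$ and $\tau_a^n\tau_d^jz_{R'}$. In the first case these cells stay in $U$ and $U'$. In the second they stay in two different half-planes complementary to $Q$, so $x_{nj}$ is uniformly close to $Q$. In either case $x_{nj}$ is uniformly close to the $a$-region containing $Q$ and to the $d$-region containing $Q$.

Let $e$ be a nonseparating curve disjoint from $a$. It follows that the vertex of $\T_e$ containing $x_{0j}$ is uniformly close to a vertex fixed by $\tau_a$. By (P3), the segment $[x_{0j},x_{nj}]$ crosses boundedly many $e$-lines. Apply this to finitely many $e$ that cut $S$ into disks and an annulus about $a$. We find that $[x_{0j},x_{nj}]$ is a union of boundedly many subsegments, each of bounded length or boundedly close to an $a$-line. The same holds for $[x_{n0},x_{nj}]$ with $d$ in place of $a$.

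An $a$-line and a $d$-line stay close only for a bounded length. So the quadrilateral $x_{00},x_{n0},x_{nj},x_{0j}$ has bounded Gromov products at its four corners. Let $A,A'$ be the lengths of its two $a$-sides and $B,B'$ those of its two $d$-sides, with $A,B$ at the corner $x_{00}$. Up to bounded error, one diagonal has length equal to both $A+B'$ and $A'+B$, and the other to both $A+B$ and $A'+B'$. Hence $A-A'$ and $B-B'$ are bounded. The four point inequality in $\HH$ now gives
\[
2(A+B)\le2\max(A,B)+K .
\]
Thus $\min(A,B)$ is bounded. Since $A$ depends only on $n$ and $B$ only on $j$, one of them is bounded, say $A$. Then so is $A'$.
\end{proof}

For $\phi\in\Mod_{g,1}$, define the \emph{drift}
\[
\Delta_\phi(z)=\lim_{|n|\to\infty}\frac{v(\phi^nz)}{n}\in H_1(S;\mathbb R)
\]
when the limit exists. Normalize the algebraic intersection number so that $T_a[\gamma]=[\gamma]+\langle\gamma,a\rangle[a]$. For $\psi\in\Mod_{g,1}$ and $\gamma\in\pi$, the definition and (P2) give
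\begin{align}
\Delta_{\psi\phi\psi^{-1}}(\psi z)&=\psi_*\Delta_\phi(z),\label{r1}\\
\Delta_{\gamma\phi}(z)&=\Delta_\phi(z)+[\gamma]&&\text{if }\phi_*[\gamma]=[\gamma],\label{r2}\\
\Delta_\tau(\gamma z)&=\Delta_\tau(z)+\langle\gamma,a\rangle[a]&&\text{if $\tau$ lifts $T_a$.}\label{r3}
\end{align}
In each line, one side exists exactly when the other does.

Let $\cZ_0$ be the set of $z$ at which the drift exists for all lifts of all the maps $f_R$. It is Borel and $\Mod_{g,1}$-invariant. If $\phi$ lifts $f_R$, then $v(\phi z)-v(z)$ is a continuous function on $\cZ/\pi$, and $f_R^k\in G$. By Birkhoff's theorem for $f_R^{\pm k}$, the set $\cZ_0/\pi$ has full measure for every $G$-invariant measure. From now on $z\in\cZ_0$.

Let $\partial R=a\cup a'$. For the lifts given by Lemma \ref{idle}, one of $\Delta_{\tau_a}(z),\Delta_{\tau_{a'}}(z)$ is zero, the other exists, and
\begin{equation}\label{additive}
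\Delta_{\tau_a\tau_{a'}^{-1}}(z)=\Delta_{\tau_a}(z)-\Delta_{\tau_{a'}}(z).
\end{equation}
Changing the base region multiplies $\tau_a$ and $\tau_{a'}$ by elements of $\pi$ with classes in $\mathbb Z[a]$. By \eqref{r2}, the drifts exist and satisfy \eqref{additive} for every base region.

Now let $a$ be an oriented nonseparating curve. Let $x\in\HH$ lie over no curve, and let $U$ be the $a$-region containing $x$. If $e$ is nonseparating and does not cross $a$, then $\tau_U$ fixes a vertex of $\T_e$, so $\langle v(\tau_U^nz),e\rangle$ is bounded in $n$ by (P3). Such curves span $[a]^\perp$. We may therefore define the \emph{speed} $h_a(x,z)\in\mathbb R$ by
\[
\Delta_{\tau_U}(z)=h_a(x,z)\,[a].
\]
Since $\pi$ is transitive on $a$-regions, \eqref{r1} and \eqref{r3} give
\begin{equation}\label{base}
h_a(x,z)-h_a(x',z)=\langle[x,x'],a\rangle\in\mathbb Z .
\end{equation}
Moreover, for fixed $a$ and $x$,
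\begin{equation}\label{coarse}
h_a(x,z)-\langle v(z),a\rangle\ \text{ is bounded on }\cZ_0 .
\end{equation}
To see this, we may assume $z\in D$ and $x=o$ by \eqref{r3} and \eqref{base}. Then $\langle v(\tau_U^nz),a\rangle$ is bounded independently of $z$ and $n$ by (P3). By (P2), so is $v(\tau_U^{n+1}z)-v(\tau_U^nz)$.

For a piece $R$, orient its boundary curves so that a path entering $R$ through $a$, or leaving through $a'$, has intersection $+1$. Then $[a]=[a']$. Let $\mathbf 1_R(x)$ be $1$ if $x$ lies over $R$ and $0$ otherwise, and put
\begin{equation}\label{udef}
u_R(z)=h_a(x,z)-h_{a'}(x,z)+\mathbf 1_R(x).
\end{equation}
This is independent of the labeling of $a,a'$, and it is independent of $x$ by \eqref{base}. It is bounded by \eqref{coarse}. By \eqref{r1} it is a Borel function on $\cZ_0/\pi$ with $u_{fR}\circ f=u_R$ for all $f\in\Mod_g$. If $g-1$ disjoint homologous curves cut $S$ into pieces $R_1,\dots,R_{g-1}$, then the speeds cancel and
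\begin{equation}\label{sum}
u_{R_1}+\dots+u_{R_{g-1}}=1 .
\end{equation}

\begin{lem}\label{average}
If $R'$ is dual to $R$, then $\displaystyle u_R=\lim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}u_{R'}\circ f_R^{\,j}$ on $\cZ_0/\pi$.
\end{lem}
\begin{proof}
Label $\partial R'=b\cup b'$ as in \eqref{push}, and orient $a,a',b,b'$ as in \eqref{udef}. Choose $x$ over the genus $g-2$ part of the model, so that $\mathbf 1_R(x)=\mathbf 1_{R'}(x)=0$. Let $\phi=\tau_a\tau_{a'}^{-1}$ be based at the $\partial R$-region containing $x$. By \eqref{additive}, $\Delta_\phi=u_R[a]$.

The map $\phi$ fixes the lift of the genus $g-2$ part that contains $x$. So it takes the $b'$-region containing $x$ to the $b$-region containing $x$. By \eqref{r1}, $h_{b'}(x,z)=h_b(x,\phi z)$, and hence $u_{R'}(z)=h_b(x,z)-h_b(x,\phi z)$. Summing along the orbit and using \eqref{coarse}, we see that the limit in the lemma equals $-\langle\Delta_\phi,b\rangle=-\langle a,b\rangle u_R$.

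It remains to find the sign. An arc $\eta\subset V$ from $c'$ to $c$ satisfies $\langle\eta,a\rangle-\langle\eta,a'\rangle=1=\langle\eta,b\rangle-\langle\eta,b'\rangle$. By the first equality, $\langle\eta,b'\rangle=\langle f_R\eta,b\rangle=\langle\eta,b\rangle+\langle a,b\rangle$. By the second, $\langle a,b\rangle=-1$.
\end{proof}

\subsection{Proof of Theorem \ref{general}}

\begin{proof}[\bf Proof of Theorem \ref{general}]
Let $\mathcal P$ be the set of $G$-invariant Borel probability measures on $\cZ/\pi$. It is nonempty and weak-$*$ compact by Proposition \ref{compact}, and $\Mod_g$ acts on it. For $\mu\in\mathcal P$, let $\Pi_R$ be the orthogonal projection of $L^2(\mu)$ onto the $f_R^k$-invariant functions.

With $\phi$ and $b$ as in the proof of Lemma \ref{average}, the function $\xi(z)=-\frac1k\langle v(\phi^kz)-v(z),b\rangle$ is continuous on $\cZ/\pi$. By the mean ergodic theorem, $u_R=\Pi_R\xi$ and
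\[
\|u_R\|_{L^2(\mu)}=\inf_{n\ge1}\Bigl\|\frac1n\sum_{j=0}^{n-1}\xi\circ f_R^{\,kj}\Bigr\|_{L^2(\mu)} .
\]
This is upper semicontinuous in $\mu$, so it attains a maximum $M$ on $\mathcal P$. As $\Mod_g$ is transitive on pieces, $M$ does not depend on $R$.

Fix $\mu$ and $R$ with $\|u_R\|=M$. Let $R'$ be dual to $R$, and put $R'_j=f_R^{-j}R'$. Lemma \ref{average} gives $u_R=\Pi_R\bigl(\frac1k\sum_{j=0}^{k-1}u_{R'_j}\bigr)$. So the inner products of $u_R$ with the functions $u_{R'_j}$ have average $M^2$, and
\[
\frac1k\sum_{j=0}^{k-1}\|u_{R'_j}-u_R\|^2=\frac1k\sum_{j=0}^{k-1}\|u_{R'_j}\|^2-M^2\le0 .
\]
In particular $u_{R'}=u_R$ in $L^2(\mu)$, so $\|u_{R'}\|=M$ as well. Since $\D$ is connected, all the functions $u_R$ agree $\mu$-almost everywhere. By \eqref{sum}, there is $z\in\cZ_0$ with
\[
u_R(z)=\frac1{g-1}\notin\mathbb Z\qquad\text{for every piece }R .
\]

Call a nonseparating curve $a$ \emph{fractional} if $h_a(x,z)\notin\mathbb Z$. By \eqref{base} this does not depend on $x$. By \eqref{udef}, every piece has a fractional boundary curve. Choose a fractional curve $a$, then a piece containing $a$ in its interior, and then a fractional boundary curve $d$ of that piece. The curves $a$ and $d$ are disjoint, so by Lemma \ref{idle} one of them has speed zero for a suitable $x$. This contradiction shows that $X$ has no $G$-invariant mean.

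For the last assertion of the theorem, take $X=\Mod_g/\Gamma$, which contains the $G$-set $G/\Gamma$.
\end{proof}

\section{Covers of the Torelli space}

Theorem \ref{main} is the case $k=1$ of Theorem \ref{general}. We finish by deducing the corollaries.

\begin{proof}[\bf Proof of Corollary \ref{filtrations}]
In each case $\I_g/N$ is solvable, hence amenable. So $N$ and all its finite index subgroups are co-amenable in $\I_g$, and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{covers}]
(1) A section over the cover corresponding to $\Gamma$ induces a splitting over $\Gamma$. A multisection gives a section over a further connected finite cover, which is still amenable. Both are excluded by Theorem \ref{main}.

(2) Let $X$ be the disjoint union of the sets $\Mod_g/\Gamma$, over all $\Gamma<\I_g$ over which \eqref{birman} splits. If no $\epsilon$ works, there are nonempty finite sets $A_n\subset X$ with $|sA_n\triangle A_n|/|A_n|\to0$ for all $s\in\Sigma$. An ultralimit of their normalized counting measures is an $\I_g$-invariant mean on $X$, contradicting Theorem \ref{general}.
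\end{proof}

\end{document}
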